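\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,times,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\newcommand\cS{\mathcal{S}}
\newcommand\dist{\mathrm{dist}}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}

\title{\bf On the shattering of independent sets in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coja-Oghlan and Efthymiou proved that, in a random graph $G(n,m)$ of large average degree $d=2m/n$, the independent sets of size $k$ shatter into exponentially many well-separated classes when $(1+\eps_d)n\ln(d)/d\leq k\leq(2-\eps_d)n\ln(d)/d$, where $\eps_d\to0$. Their proof passes through the planted model and needs a precise estimate of the number of independent sets. We give a short, self-contained proof that uses neither. It rests on the observation that deleting vertices cannot increase the number of independent sets. The same argument shows that shattering already occurs at $k=(\ln d+\ln\ln d+7)n/d$. We also give a short proof of the companion theorem on connectivity for $k\leq(1-\eps_d)n\ln(d)/d$, in which only one vertex is exchanged at each step.
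\end{abstract}

\section{Introduction and Results}

\subsection{Typical independent sets and the planted model}

Let $G(n,m)$ be a uniformly random graph with $m$ edges on $V=\{1,\ldots,n\}$, and let $d=2m/n$ be a large constant. With high probability (w.h.p.), that is, with probability $1-o(1)$ as $n\to\infty$, its independence number is close to $2n\ln(d)/d$~\cite{Frieze}. The greedy algorithm only gets to about $n\ln(d)/d$. Coja-Oghlan and Efthymiou~\cite{CE} discovered that the geometry of the problem changes at this very point. Smaller independent sets can be turned into one another by local moves, whereas larger ones fall into tiny classes that lie far apart.

The second statement, shattering, is the main theorem of~\cite{CE}. Its proof has to describe the surroundings of a \emph{typical} independent set, and the difficulty is that the uniform distribution on independent sets has a random denominator. The usual remedy is to plant an independent set, to compute in the planted model, and to transfer the result back. The transfer requires a proof that the denominator is not much smaller than its expectation.

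The purpose of this paper is to show that this detour can be avoided. To move away from an independent set $\sigma$, we must bring in a set $T$ of new vertices that has few neighbours in $\sigma$. We fix $T$ \emph{first}. Then $\sigma$ is an independent set of $G-T$, and passing from $G$ to $G-T$ can only decrease the denominator. The new denominator is independent of the edges between $T$ and $\sigma$, and so it cancels when we average over these edges.

\subsection{Results}

We write $\cS_k(G)$ for the family of $k$-element independent sets of a graph $G$, and we let $\dist(\sigma,\tau)=|\sigma\triangle\tau|$. A \emph{swap} is a step from one member of $\cS_k(G)$ to another at distance $2$. In all statements $d$ is fixed and exceeds a sufficiently large absolute constant, $m=dn/2$, and
$$\eps_d=10\ln\ln d/\ln d.$$
We begin below the transition.

\begin{theorem}\label{thm:conn}
W.h.p.\ the following holds for every $k\leq(1-\eps_d)\frac{\ln d}{d}\cdot n$. Any two members of $\cS_k(G(n,m))$ are joined by a sequence of at most $dn$ swaps.
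\end{theorem}

\noindent
This is \cite[Theorem~1]{CE}, with the step length $C_d$ of that theorem reduced to $2$. The picture above the transition is captured by the following notion from~\cite{CE}.

\begin{definition}
The family $\cS_k(G(n,m))$ {\bf shatters} if, for some $\gamma,\zeta>0$ independent of $n$, w.h.p.\ it can be partitioned into classes so that
\begin{enumerate}
\item no class has more than $\exp(-\gamma n)|\cS_k(G(n,m))|$ members, and
\item members of distinct classes are at distance at least $\zeta n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:shatter}
The family $\cS_k(G(n,m))$ shatters whenever
$$(1+\eps_d)\frac{\ln d}{d}\cdot n\leq k\leq(2-\eps_d)\frac{\ln d}{d}\cdot n.$$
\end{theorem}

\noindent
This is \cite[Theorem~2]{CE}. Our proof gives $\gamma=\zeta=1/(d\ln d)$, applies to all these $k$ simultaneously, and shows that the families are non-empty w.h.p. A different choice of parameters improves the lower end of the range.

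\begin{corollary}\label{cor:second}
The family $\cS_k(G(n,m))$ shatters whenever
$$\frac{\ln d+\ln\ln d+7}{d}\cdot n\leq k\leq(2-\eps_d)\frac{\ln d}{d}\cdot n.$$
\end{corollary}

\subsection{Related work}

The proof of Theorem~\ref{thm:shatter} in~\cite{CE} follows the planting strategy of Achlioptas and Coja-Oghlan~\cite{AC}. The transfer from the planted model is justified by showing that w.h.p.\ $|\cS_k|\geq\exp(-14n\sqrt{\ln^5d/d^3})\,\Erw|\cS_k|$. This is derived from Talagrand's inequality and the weighted second moment bound of Dani and Moore~\cite{DM}. We retain from~\cite{AC,CE} the idea of building the classes from an empty annulus around a typical solution. What is different here is the way in which the annulus is obtained: Lemma~\ref{lem:delete} replaces the counting estimate, the transfer theorem and the analysis of the planted model. Removing vertices and then exposing their edges is of course a familiar move, for instance from the cavity method, but we have not seen it used to prove shattering in this way.

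Gamarnik and Sudan~\cite{GS} showed by a first moment argument that \emph{every} sufficiently large independent set is surrounded by an empty annulus. This requires $k$ to exceed $(1+1/\sqrt2)n\ln(d)/d$, so it does not cover the range of Theorem~\ref{thm:shatter}. El Alaoui~\cite{EA} calls the corresponding property of typical solutions a soft overlap gap property, and uses it to give a simple proof of shattering in the Ising $p$-spin model. His argument also goes through a planted model.

Our only information about the existence of large independent sets is a weak form of Frieze's theorem~\cite{Frieze}. We use it to see that a small Hamming ball contains only a small part of $\cS_k$. We include its proof, which is Frieze's argument with generous constants.

Theorem~\ref{thm:conn} is proved in~\cite{CE} by finding `augmenting vertices' in several rounds of exposure. Our induction is a variant, with blocks of vertices in place of single vertices, of the classical argument that a pure simplicial complex with connected links is strongly connected (see~\cite{Bj}). Domination is a standard source of connectivity for independence complexes~\cite{Me}, and Wdowinski~\cite{Wd} applies it to the reconfiguration of independent transversals. For random regular graphs, Kocurek, Oveis Gharan and Tjowasi~\cite{KOT} establish the connectivity of links, and even rapid mixing, for $k$ up to about $n\ln(d)/(2d)$.

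The paper~\cite{CE} also has results on expandability and on the Metropolis process, which we do not revisit.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} sets up the model and bounds the independence number. Section~\ref{sec:delete} contains the vertex deletion argument. Theorem~\ref{thm:conn} is proved in Section~\ref{sec:conn}, which is not used elsewhere. Theorem~\ref{thm:shatter} is proved in Section~\ref{sec:shatter}, and Corollary~\ref{cor:second} in Section~\ref{sec:second}.

\section{Preliminaries and notation}\label{sec:prelim}

Put
$$L=\ln d,\qquad q=\exp(-d/n).$$
We always assume that $n$ is large in terms of $d$. Implied constants may depend on $d$ but not on $k$. The bound $\binom ab\leq(ea/b)^b$ is used without comment.

From now on $G$ denotes the random graph on $V$ in which each edge is \emph{absent} with probability $q$, independently of all others. We call an event \emph{very likely} if it fails with probability $\exp(-\Omega(n))$. The number of edges of $G$ is binomial with mean $\binom n2(1-q)=m+O(1)$, so by Stirling's formula it equals $m$ with probability $\Theta(n^{-1/2})$. Given this event, $G$ is distributed as $G(n,m)$. Hence every very likely property of $G$ holds w.h.p.\ in $G(n,m)$, and it suffices to work with $G$.

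We need the bounded differences inequality~\cite{McD}. Suppose that $X$ is a function of $K$ independent random variables, and that changing any one of them changes $X$ by at most $1$. Then for $x>0$,
\begin{equation}\label{eq:McD}
\pr[X\geq\Erw X+x]\leq\exp(-2x^2/K)\qquad\mbox{and}\qquad\pr[X\leq\Erw X-x]\leq\exp(-2x^2/K).
\end{equation}

\begin{lemma}[cf.\ Frieze~\cite{Frieze}]\label{lem:alpha}
Very likely $G$ has an independent set of size at least $(2L-9\ln L)n/d$.
\end{lemma}
\begin{proof}
Fix $K=\lfloor(2L-8\ln L)n/d\rfloor$ disjoint blocks $V_1,\ldots,V_K\subset V$, each of size $a=\lfloor d/(2L)\rfloor$. Let $Y$ count the independent sets that consist of one vertex from each block. Two uniformly random choices of one vertex per block agree in $J\sim\mathrm{Bin}(K,1/a)$ blocks. As $\binom J2\leq JK/2$ and $q^{-K/2}\leq d/L^4$,
$$\frac{\Erw[Y^2]}{(\Erw Y)^2}=\Erw\Big[q^{-\binom J2}\Big]\leq\Erw\big[(d/L^4)^J\big]\leq\Big(1+\frac{d}{aL^4}\Big)^K\leq\exp(3K/L^3).$$
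By the Cauchy--Schwarz inequality, $\pr[Y>0]\geq\exp(-3K/L^3)$.

Let $X$ be the largest size of an independent subset of $V_1\cup\cdots\cup V_K$ with at most one vertex in each block. It is a function of the independent variables $E_1,\ldots,E_K$, where $E_i$ is the set of edges from $V_i$ to earlier blocks. Changing $E_i$ changes $X$ by at most $1$, because we can discard the vertex in $V_i$. Apply~(\ref{eq:McD}) with $x=K/L$. Since $\pr[X=K]=\pr[Y>0]>\exp(-2K/L^2)$, the first inequality forces $\Erw X>K-K/L$. By the second, very likely $X\geq K-2K/L\geq(2L-9\ln L)n/d$.
\end{proof}

\section{Approaching typical independent sets by deleting vertices}\label{sec:delete}

Let $1\leq t<r\leq k\leq n$ be integers.

\begin{definition}
Let $H$ be a graph on $V$. A set $\sigma\in\cS_k(H)$ is {\bf bad} if there is a set $T\subset V\setminus\sigma$ of size $t$ such that at most $r$ vertices of $\sigma$ have a neighbour in $T$. We call $T$ a {\bf witness} for $\sigma$, and we write $B_{k,t,r}(H)$ for the number of bad sets.
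\end{definition}

The next lemma is the key step. It bounds the expected \emph{proportion} of bad sets without any knowledge of $|\cS_k(G)|$. We use the convention $0/0=0$.

\begin{lemma}\label{lem:delete}
We have
$$\Erw\left[\frac{B_{k,t,r}(G)}{|\cS_k(G)|}\right]\leq\binom nt\binom kr q^{t(k-r)}.$$
\end{lemma}
\begin{proof}
For a set $T\subset V$ of size $t$, let $B_T$ be the number of $\sigma\in\cS_k(G-T)$ for which $T$ is a witness. Since $\cS_k(G-T)\subset\cS_k(G)$,
\begin{equation}\label{eq:delete}
\frac{B_{k,t,r}(G)}{|\cS_k(G)|}\leq\sum_T\frac{B_T}{|\cS_k(G)|}\leq\sum_T\frac{B_T}{|\cS_k(G-T)|}.
\end{equation}
Fix $T$ and condition on $G-T$. This determines $\cS_k(G-T)$ and reveals nothing about the edges that meet $T$. If $T$ is a witness for a given $\sigma\in\cS_k(G-T)$, then some $k-r$ vertices of $\sigma$ send no edge to $T$. Thus
$$\Erw[B_T\mid G-T]\leq|\cS_k(G-T)|\cdot\binom kr q^{t(k-r)}.$$
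So each of the $\binom nt$ terms on the right of~(\ref{eq:delete}) has expectation at most $\binom kr q^{t(k-r)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conn}}\label{sec:conn}

For a set $S$ of vertices of a graph $H$, let $N[S]$ consist of $S$ and all its neighbours. The set $S$ is \emph{dominating} if $N[S]=V(H)$. We deduce the theorem from a deterministic statement.

\begin{proposition}\label{prop:conn}
Let $b\geq1$ and $k\geq0$ be integers. If every dominating set of $H$ has at least $k+4b$ vertices, then any $\sigma,\tau\in\cS_k(H)$ are joined by at most $4b\cdot3^{k/b}$ swaps.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:conn} (assuming Proposition~\ref{prop:conn})]
Let $h=\lfloor(L-2\ln L-1)n/d\rfloor$, so that $q^h\geq eL^2/d$. The probability that $G$ has a dominating set of size $h$ is at most
$$\binom nh(1-q^h)^{n-h}\leq d^h\exp\big(-(n-h)q^h\big)\leq\exp\big(L^2n/d-2L^2n/d\big).$$
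Supersets of dominating sets are dominating, so very likely every dominating set has more than $h$ vertices. Put $b=\lceil n/d\rceil$. Every $k\leq(L-3\ln L)n/d$ satisfies $k+4b\leq h$, and the proposition yields paths of at most $4b\cdot3^L\leq dn$ swaps.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conn}}

By picking undominated vertices one at a time, we obtain the following.
\begin{quote}
$(*)$ If $|S|+j\leq k+4b$, then $H$ has an independent set of size $j$ that is disjoint from $N[S]$.
\end{quote}
We use induction on $k$. If $k\leq2b$, then $(*)$ gives an independent set $W$ of size $k$ outside $N[\sigma\cup\tau]$. Both $\sigma\cup W$ and $\tau\cup W$ are independent, so we can go from $\sigma$ to $W$ and on to $\tau$ in $2k\leq4b$ swaps.

Let $k>2b$. Suppose first that two members of $\cS_k(H)$ contain a common set $A$ of size $b$. Removing $A$ leaves two members of $\cS_{k-b}(H-N[A])$. If $D$ dominates $H-N[A]$, then $D\cup A$ dominates $H$, whence $|D|\geq(k-b)+4b$. By induction the two sets are joined by at most $4b\cdot3^{k/b-1}$ swaps, with $A$ kept in place.

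For arbitrary $\sigma,\tau$, choose $A\subset\sigma$ and $A'\subset\tau$ of size $b$. By $(*)$ there is an independent set $W$ of size $b$ outside $N[A\cup A']$. By $(*)$ again, $A\cup W$ and $A'\cup W$ extend to sets $\sigma',\tau'\in\cS_k(H)$. Consecutive terms of $\sigma,\sigma',\tau',\tau$ share at least $b$ vertices, so three applications of the previous paragraph finish the proof.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:shatter}}\label{sec:shatter}

The following deterministic statement turns a bound on the number of bad sets into a partition.

\begin{proposition}\label{prop:partition}
Let $H$ be a graph on $V$ and let $1\leq t<r\leq k\leq n$. Then $\cS_k(H)$ can be partitioned into classes, each of size at most
$$\max\left\{B_{k,t,r}(H),\ \binom kt\binom nt\right\},$$
so that members of distinct classes are at distance greater than $2(r-t)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:shatter} (assuming Proposition~\ref{prop:partition})]
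We treat the slightly larger range
\begin{equation}\label{eq:range}
L+6\ln L\leq dk/n\leq2L-10\ln L.
\end{equation}
Take $t=\lceil n/(dL)\rceil$ and $r=2t$. It suffices to show that very likely both terms of the maximum are at most $e^{-t}|\cS_k(G)|$.

We have $n/t\leq dL$, $k/t\leq2L^2$, $q^k\leq1/(dL^6)$ and $q^{-r}\leq e$. Hence Lemma~\ref{lem:delete} bounds the expected proportion of bad sets by
$$\left[\frac{en}{t}\Big(\frac{ek}{2t}\Big)^2q^{k-r}\right]^t\leq\left[edL\cdot e^2L^4\cdot\frac{e}{dL^6}\right]^t=\Big(\frac{e^4}{L}\Big)^t\leq e^{-2t}.$$
By Markov's inequality, $B_{k,t,r}(G)\leq e^{-t}|\cS_k(G)|$ with probability at least $1-e^{-t}$.

For the second term, let $s=\lceil3Lt\rceil=3n/d+O(1)$, and note that $s\leq k$. By Lemma~\ref{lem:alpha} and~(\ref{eq:range}), very likely $G$ has an independent set of size $k+s$. Its subsets alone show that
$$|\cS_k(G)|\geq\binom{k+s}{s}\geq2^s\geq d^{2t}.$$
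Consequently,
$$\binom kt\binom nt\leq(2e^2dL^3)^t\leq e^{-t}d^{2t}\leq e^{-t}|\cS_k(G)|.$$
This proves shattering with $\gamma=\zeta=1/(dL)$. The failure probabilities are exponentially small, so a union bound covers all $k$ in~(\ref{eq:range}) at once.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:partition}}

Join two members of $\cS_k(H)$ if their distance is at most $2(r-t)$, and take the connected components as the classes. They are separated as required. A class that consists of bad sets has at most $B_{k,t,r}(H)$ members.

Consider a class that contains a set $\sigma$ which is not bad. No $\tau\in\cS_k(H)$ satisfies
$$t<|\tau\setminus\sigma|\leq r.$$
Indeed, any $t$ vertices of $\tau\setminus\sigma$ would form a witness for $\sigma$, because their neighbours in $\sigma$ lie in $\sigma\setminus\tau$, and $|\sigma\setminus\tau|=|\tau\setminus\sigma|\leq r$. As $\tau$ moves along a path that starts at $\sigma$, the quantity $|\tau\setminus\sigma|=\dist(\sigma,\tau)/2$ changes by at most $r-t$ in each step. Therefore it never exceeds $t$. Thus every member of the class is the union of a $(k-t)$-subset of $\sigma$ and a $t$-subset of $V$, and there are at most $\binom kt\binom nt$ such sets.\hfill$\Box$

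\section{Proof of Corollary~\ref{cor:second}}\label{sec:second}

In view of~(\ref{eq:range}), we may assume that $L+\ln L+7\leq dk/n\leq L+6\ln L$. We repeat the proof of Theorem~\ref{thm:shatter} with
$$t=\lceil n/(2d)\rceil,\qquad r=t+\lfloor t/L\rfloor,\qquad s=\lceil1.8Lt\rceil.$$
Now $n/t\leq2d$, $k/t\leq4L$ and $q^{-r}\leq2$. Moreover, $\binom kr\leq(4eL)^{(1+1/L)t}\leq(12L)^t$. By Lemma~\ref{lem:delete}, the expected proportion of bad sets is at most
$$\left[2ed\cdot12L\cdot\frac{2e^{-7}}{dL}\right]^t=(48e^{-6})^t\leq e^{-2t},$$
so very likely $B_{k,t,r}(G)\leq e^{-t}|\cS_k(G)|$. Since $s=0.9Ln/d+O(1)$, we have $s\leq k$ and $k+s\leq(2L-9\ln L)n/d$. By Lemma~\ref{lem:alpha}, very likely $|\cS_k(G)|\geq2^s\geq d^{1.2t}$, and then
$$\binom kt\binom nt\leq(8e^2dL)^t\leq e^{-t}|\cS_k(G)|.$$
Both $t$ and $r-t$ are $\Omega(n)$, so Proposition~\ref{prop:partition} supplies the required partition.\hfill$\Box$

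\end{document}
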